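\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}\newcommand{\bD}{\bm{D}}
\newcommand{\bG}{\bm{G}}\newcommand{\bI}{\bm{I}}\newcommand{\bM}{\bm{M}}
\newcommand{\bQ}{\bm{Q}}\newcommand{\bR}{\bm{R}}\newcommand{\bS}{\bm{S}}
\newcommand{\bU}{\bm{U}}\newcommand{\bY}{\bm{Y}}
\newcommand{\bg}{\bm{g}}\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bt}{\bm{\theta}}\newcommand{\hbt}{\hat{\bm{\theta}}}
\newcommand{\bxi}{\bm{\xi}}\newcommand{\bze}{\bm{\zeta}}\newcommand{\bga}{\bm{\gamma}}

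\begin{document}
\title{Nonconvex Johnson--Lindenstrauss Embedding:\\ A Sharp Noise Threshold for the Absence of Bad Local Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimension reduction seeks a matrix with few rows that nearly preserves the lengths of given vectors. A Gaussian matrix does this, whereas the maximum distortion, viewed as an objective, is known to have bad local minima. We prove that a fixed amount of noise removes all of them. Perturb the matrix inside the objective by $\sigma$ times a Gaussian sketch. If $\sigma>1$, then every second-order critical point has distortion at most a constant times the expected distortion of the sketch on the same set. The set is arbitrary, so every local minimum attains Gordon's bound. The constant is $12$ at $\sigma=\sqrt2$, and averaging over noise levels brings it arbitrarily close to $1$. The threshold is sharp: for each $\sigma\in(0,1)$ there are local minima of constant distortion on sets where a Gaussian sketch with $k$ rows has distortion $O(k^{-1/2})$. The guarantee holds for every even convex loss and every isotropic linear family of matrices, including partial circulant matrices.
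\end{abstract}

\section{Introduction}
Dimension reduction replaces high-dimensional data by short vectors with nearly the same geometry. It is a basic step in nearest neighbor search, compressed sensing and numerical linear algebra. Formally, let $T\subset\R^d$ be a nonempty set of unit vectors, such as the normalized differences of $n$ data points. The \emph{distortion} of $\bA\in\R^{k\times d}$ on $T$ is
\begin{equation}\label{eq:dist}
\|\bA^\top\bA-\bI\|_T,\qquad\text{where}\quad \|\bM\|_T\coloneqq\sup_{\bx\in T}|\bx^\top\bM\bx|.
\end{equation}
A matrix $\bG$ with independent $N(0,1/k)$ entries typically has distortion at most $\varepsilon$ once $k\gtrsim\varepsilon^{-2}\log(2|T|)$ \cite{JL}. Gordon \cite{Gordon} replaced the logarithm by the squared Gaussian width of $T$. This can be far smaller, and it is finite for infinite sets.

In practice embeddings are often trained instead of drawn at random, which suggests minimizing \eqref{eq:dist} by a local method. Tsikouras, Caramanis and Tzamos \cite{TCT} showed that this can fail: \eqref{eq:dist} has strict local minima of constant distortion on sets that admit distortion $O(\sqrt{\log k/k})$. They therefore optimized over a larger space, the means and variances of Gaussian samplers. They proved that the second-order stationary points \emph{reachable from the standard sampler} have distortion $O(\sqrt{\log|T|/k})$.

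This leaves open whether some objective on the matrix alone has only good local minima, wherever the search starts. It also leaves open whether such a guarantee can adapt to the geometry of $T$, as Gordon's does. We answer both questions affirmatively.

Embeddings are often required to have structure, so we let the matrix $\bA(\bt)$ depend linearly on a parameter $\bt\in\R^p$. Two examples will be used throughout.
\begin{itemize}
\item \emph{Unstructured embeddings.} Here $p=kd$, and $\bA(\bt)$ is $k^{-1/2}\bt$ arranged as a $k\times d$ matrix. A standard Gaussian parameter gives the matrix $\bG$ above.
\item \emph{Partial circulant embeddings.} Here $p=d$, and $\bA(\bt)\bx=k^{-1/2}(\bt*\bx)_\Omega$. The symbol $*$ denotes circular convolution, and $\Omega$ is a fixed set of $k$ coordinates. These maps can be applied with the fast Fourier transform.
\end{itemize}
Let $\bg\sim N(\bm0,\bI_p)$, and let $\Phi$ be a loss on symmetric matrices, the main case being $\Phi=\|\cdot\|_T$. We study the objective
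\begin{equation}\label{eq:obj}
f_\sigma(\bt)\coloneqq\E\,\Phi\Big(\bA(\bt+\sigma\bg)^\top\bA(\bt+\sigma\bg)-(1+\sigma^2)\bI\Big).
\end{equation}
The noise level $\sigma$ is fixed, and the term $\sigma^2\bI$ removes the bias that the noise creates. At $\sigma=0$ we recover \eqref{eq:dist}. A subgradient of the loss at one perturbed point is an unbiased estimate of $\nabla f_\sigma$.

Our main finding is a transition at $\sigma=1$, where the noise is as large as the random embedding that serves as the benchmark. Above this level, every second-order critical point is within a constant factor of the benchmark. Below it, the ratio can be arbitrarily large.

\subsection{Related Work}
The order $\varepsilon^{-2}\log n$ is optimal for $n$-point sets unless $\varepsilon\le n^{-1/2+o(1)}$ \cite{LN,AK}. Jain \cite{Jain} recently proved the matching upper bound $O(\varepsilon^{-2}\log(2+\varepsilon^2n))$ in the remaining range. Deterministic constructions are known for the Johnson--Lindenstrauss bound \cite{EIO} and for Gordon's bound on finite sets \cite{BDOS}. Data-dependent embeddings have also been computed by convex programming \cite{HSYB}. None of these results concerns local minima. The closest work is \cite{TCT}, together with its extension \cite{TPMT}. There the noise variance is a variable that is driven to zero, and the guarantee depends on the initialization and on $|T|$.

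Geometric analyses of low-rank problems usually test the optimality conditions with an auxiliary function that combines the Hessian and the gradient \cite{GJZ}. Chen, Li and Ma \cite{CLM} showed that such a function passes through a linear parameterization of the factors. We use this device, and we average the Hessian over random directions as Mei et al.\ \cite{MMMO} did for rank-constrained semidefinite programs. Results on exact recovery, such as \cite{GJZ,CLM,Cris}, need $k$ to be at least the rank of the target. Our target $\bI$ typically has rank much larger than $k$.

Gaussian smoothing is a standard tool in nonconvex optimization \cite{HLS}, and its regularizing effect on factorized models is studied in \cite{ORKB}. Our auxiliary function is the Ornstein--Uhlenbeck generator. The objective in Theorem \ref{thm:avg} is a truncation of the classical solution of Stein's equation for this generator \cite{Barbour,Gotze}.

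\subsection{Notation}
Matrices and vectors are set in bold. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $\langle\cdot,\cdot\rangle$ for the Euclidean or trace inner product, and $\Delta$ for the Laplacian. Logarithms are natural, and $C,C_1,\ldots$ are absolute constants. We put
\[
\bD(\bt)\coloneqq\bA(\bt)^\top\bA(\bt)-\bI,\qquad \cE(T)\coloneqq\E\|\bD(\bg)\|_T.
\]
Thus $\cE(T)$ is the expected distortion of the random embedding. The Gaussian width is $w(T)\coloneqq\E\sup_{\bx\in T}|\langle\bz,\bx\rangle|$, where $\bz\sim N(\bm0,\bI_d)$.

\subsection{Organization of the Paper}
Section \ref{sec:main} gives the assumptions, the general theorems, their consequences for the two examples, and the sharpness of the threshold. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:disc} discusses limitations. Two technical lemmas are proved in the appendix.

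\section{Main Results}\label{sec:main}
\subsection{Assumptions}
We need one condition on the parameterization and one on the loss.

\begin{assumption}[Isotropic linear family]\label{as:lin}
The map $\bA:\R^p\to\R^{k\times d}$ is linear, and $\E\,\bA(\bg)^\top\bA(\bg)=\bI$.
\end{assumption}

\begin{assumption}[Even convex loss]\label{as:loss}
The function $\Phi$ is real valued and convex on the symmetric $d\times d$ matrices. It satisfies $\Phi(-\bM)=\Phi(\bM)$ and grows at most polynomially.
\end{assumption}

Both examples satisfy Assumption \ref{as:lin}, and every seminorm satisfies Assumption \ref{as:loss}. For $\sigma>0$ the function $f_\sigma$ is smooth, because it is a Gaussian convolution.

A \emph{second-order critical point} of $f$ satisfies $\nabla f=\bm0$ and $\nabla^2f\succeq\bm0$. Every local minimum is such a point. We also allow inexact optimization with a small weight decay $\nu>0$. Call $\bt$ a \emph{$\tau$-critical point} of $f$ if, for some $\nu>0$ and $\eta_1,\eta_2\ge0$,
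\begin{equation}\label{eq:approx}
|\nabla f(\bt)+\nu\bt|\le\eta_1,\qquad \nabla^2f(\bt)+\nu\bI\succeq-\eta_2\bI,\qquad p(\nu+\eta_2)+\frac{\eta_1^2}{4\nu}\le\tau.
\end{equation}
By convention, the $0$-critical points are the second-order critical points.

\subsection{A Meta-Theorem}
\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:lin} and \ref{as:loss} hold, let $\sigma>1$, and set
\[
C_\sigma\coloneqq\frac{2\sigma^2(\sigma^2+1)}{\sigma^2-1}.
\]
Then every $\tau$-critical point $\hbt$ of $f_\sigma$ satisfies
\[
\Phi\big(\bD(\hbt)\big)\le f_\sigma(\hbt)\le\E\,\Phi\big(C_\sigma\bD(\bg)\big)+\frac{\sigma^2}{\sigma^2-1}\,\tau.
\]
In particular, for $\Phi=\|\cdot\|_T$ and $\sigma=\sqrt2$, every second-order critical point has distortion at most $12\,\cE(T)$.
\end{theorem}

There is no condition on $T$, $k$, $d$ or the initialization. For $\Phi=\|\cdot\|_T$, critical points exist. Indeed, $f_\sigma$ is invariant along the subspace $\{\bxi:\bA(\bxi)\bx=\bm0\text{ for all }\bx\in T\}$. It is coercive on the quotient, since $f_\sigma(\bt)\ge\|\bD(\bt)\|_T$. Hence it attains its minimum.

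The constant can be brought arbitrarily close to one by using a range of noise levels. For $\rho\in(0,1)$, define
\begin{equation}\label{eq:avg}
F_\rho(\bt)\coloneqq\int_0^\rho\E\Big[\Phi\big(\bD(t\bt+\sqrt{1-t^2}\,\bg)\big)-\Phi\big(\bD(\bg)\big)\Big]\frac{dt}{t}.
\end{equation}

\begin{theorem}\label{thm:avg}
Under Assumptions \ref{as:lin} and \ref{as:loss}, the function $F_\rho$ is smooth, and each of its $\tau$-critical points satisfies
\[
\Phi\big(\rho^2\bD(\hbt)\big)\le\E\,\Phi\big(\bD(\bg)\big)+\tau.
\]
In particular, for $\Phi=\|\cdot\|_T$, every second-order critical point has distortion at most $\rho^{-2}\cE(T)$.
\end{theorem}

\subsection{Implication for Unstructured Embeddings}
In this subsection $\bA(\bt)$ is unstructured and $\Phi=\|\cdot\|_T$.

\begin{corollary}\label{cor:gordon}
For every $T$, every second-order critical point of $f_{\sqrt2}$ has distortion at most
\[
C_1\left(\frac{w(T)}{\sqrt k}+\frac{w(T)^2}{k}\right).
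\]
\end{corollary}

So, for $\varepsilon\in(0,1)$, all local minima have distortion at most $\varepsilon$ once $k\gtrsim\varepsilon^{-2}w(T)^2$. By standard width estimates, this requires
\begin{itemize}
\item $k\gtrsim\varepsilon^{-2}\log n$ for the pairwise distances of $n$ points;
\item $k\gtrsim\varepsilon^{-2}(r+\log N)$ for a union of $N$ subspaces of dimension $r$;
\item $k\gtrsim\varepsilon^{-2}s\log(ed/s)$ for all $s$-sparse vectors.
\end{itemize}

The condition $\sigma>1$ cannot be relaxed to any smaller threshold, even in this basic setting.

\begin{theorem}\label{thm:sharp}
Let $0<\sigma<1$, $k\ge50(1-\sigma)^{-4}$ and $d=k+1$. There is a compact set $T$ of unit vectors with $\cE(T)\le2/\sqrt k$ for which $f_\sigma$ has a local minimum of distortion at least $\sigma^2(1-\sigma)^2/10$.
\end{theorem}

The case $\sigma=0$ is the counterexample of \cite[Theorem 1]{TCT}, which also has $d=k+1$.

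\subsection{Nonconvex Circulant Embedding}
Theorem \ref{thm:main} turns any bound for a random structured matrix of this linear Gaussian form into a statement about all local minima over that structure. For convolutions it gives the following.

\begin{corollary}\label{cor:circ}
Let $2\le s\le d$ and $0<\varepsilon<1$. Let $T$ be the set of $s$-sparse unit vectors, and let $\Phi=\|\cdot\|_T$. Consider partial circulant embeddings with any $\Omega$ of size
\[
k\ge C_2\,\varepsilon^{-2}s\log^2s\,\log^2d.
\]
Then at every second-order critical point of $f_{\sqrt2}$, the matrix $\bA(\hbt)$ has restricted isometry constant of order $s$ at most $\varepsilon$.
\end{corollary}

\subsection{A Deterministic Objective for Finite Sets}
If $|T|=m$ is finite and a bound in terms of $\log m$ suffices, the expectation can be replaced by a soft maximum. For $\bx\in T$, let $\bQ_{\bx}$ be the positive semidefinite matrix with $\bt^\top\bQ_{\bx}\bt=|\bA(\bt)\bx|^2$. Put $k_*\coloneqq1/\max_{\bx\in T}\|\bQ_{\bx}\|$, which equals $k$ for unstructured embeddings. Define
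\[
\alpha\coloneqq\sqrt{\frac{2\log(2m)}{k_*}},\qquad\lambda\coloneqq\frac{\log(2m)}{\alpha},\qquad
h(\bt)\coloneqq\frac1\lambda\log\sum_{\bx\in T}2\cosh\big(\lambda\,\bx^\top\bD(\bt)\bx\big).
\]

\begin{theorem}\label{thm:finite}
If Assumption \ref{as:lin} holds and $\alpha<1$, then every $\tau$-critical point of $h$ has distortion at most $(2\alpha+\tau/2)/(1-\alpha)$.
\end{theorem}

This gives a deterministic method that works from any starting point $\bt_0$. Take $\nu=\eta_2=\alpha/(4p)$ and $\eta_1^2=2\alpha\nu$ in \eqref{eq:approx}, so that $\tau=\alpha$. We have $h\ge0$ and $\|\bQ_{\bx}\|\le1$. Hence the sublevel set of $h+\frac\nu2|\cdot|^2$ through $\bt_0$ lies inside a ball whose radius is polynomial in $p$, $\log m$, $1/\alpha$ and $|\bt_0|$. On this ball the Hessian has a Lipschitz constant that is polynomial in the same quantities. The cubic regularized Newton method \cite[Theorem 1]{NP} therefore reaches \eqref{eq:approx} in polynomially many iterations.

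\section{Proofs}\label{sec:proofs}
The three positive theorems follow from upper bounds on a single combination of first and second derivatives. We introduce it first.

\subsection{An Auxiliary Function}
For a twice differentiable $f:\R^p\to\R$, define
\[
K_f(\bt)\coloneqq\E\big[\bg^\top\nabla^2f(\bt)\,\bg\big]-\langle\bt,\nabla f(\bt)\rangle=\Delta f(\bt)-\langle\bt,\nabla f(\bt)\rangle.
\]
It measures the average change in $f$ when $\bt$ is shrunk slightly and a small multiple of a fresh random embedding is added.

\begin{lemma}\label{lem:low}
If $\bt$ is a $\tau$-critical point of $f$, then $K_f(\bt)\ge-\tau$.
\end{lemma}
\begin{proof}
For $\tau=0$ this is immediate. Otherwise \eqref{eq:approx} gives $\Delta f(\bt)\ge-p(\nu+\eta_2)$ and
\[
-\langle\bt,\nabla f(\bt)\rangle\ge\nu|\bt|^2-\eta_1|\bt|\ge-\frac{\eta_1^2}{4\nu}.\qedhere
\]
\end{proof}

Fix $\bt$ and abbreviate
\[
\bD=\bD(\bt),\qquad\bR=\bD(\bg),\qquad\bB=\bA(\bt)^\top\bA(\bg)+\bA(\bg)^\top\bA(\bt).
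\]
By Assumption \ref{as:lin}, $\E\bB=\E\bR=\bm0$. By linearity, the argument of $\Phi$ in \eqref{eq:obj} is
\begin{equation}\label{eq:Y}
\bY\coloneqq\bD+\sigma\bB+\sigma^2\bR.
\end{equation}
Let $\bS$ be the subgradient of $\Phi$ at $\bY$ of least norm. It is a measurable function of $\bg$ with polynomial growth, so all expectations below are finite. For every symmetric $\bM$,
\begin{equation}\label{eq:subgrad}
\langle\bS,\bM-\bY\rangle\le\Phi(\bM)-\Phi(\bY).
\end{equation}
The next lemma, proved in Appendix \ref{app:formula}, shows where the threshold comes from: the coefficient of $\bB$ changes sign at $\sigma=1$.

\begin{lemma}\label{lem:formula}
For every $\sigma>0$,
\[
K_{f_\sigma}(\bt)=\E\big\langle\bS,\;2\bR-2\bD-(\sigma-\sigma^{-1})\bB\big\rangle.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
The term $\bB$ depends on the unknown point $\bt$, and we have no a priori bound on it. We eliminate it by symmetry.

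Replacing $\bg$ by $-\bg$ changes the sign of $\bB$ and leaves $\bR$ unchanged. Hence $\sigma\bB=\frac12\bY(\bg)-\frac12\bY(-\bg)$. Since $\Phi$ is even and convex, this gives $\E\,\Phi(\sigma\bB)\le\E\,\Phi(\bY)$. Taking $\bM=\sigma\bB$ in \eqref{eq:subgrad}, we obtain
\begin{equation}\label{eq:sym}
\E\langle\bS,\bD+\sigma^2\bR\rangle\ge0.
\end{equation}
Let $\kappa\coloneqq1-\sigma^{-2}\in(0,1)$. Then $\sigma-\sigma^{-1}=\kappa\sigma$ and $\kappa C_\sigma=2(1+\sigma^2)$. By \eqref{eq:Y},
\[
\big(2\bR-2\bD-\kappa\sigma\bB\big)+(2-\kappa)\big(\bD+\sigma^2\bR\big)=\kappa\,\big(C_\sigma\bR-\bY\big).
\]
Pair this identity with $\bS$ and take expectations. Lemma \ref{lem:formula}, \eqref{eq:sym} and \eqref{eq:subgrad} give, for every $\bt$,
\begin{equation}\label{eq:drift}
K_{f_\sigma}(\bt)\le\kappa\,\E\langle\bS,C_\sigma\bR-\bY\rangle\le\kappa\Big(\E\,\Phi(C_\sigma\bR)-f_\sigma(\bt)\Big).
\end{equation}
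At a $\tau$-critical point, Lemma \ref{lem:low} turns \eqref{eq:drift} into $f_\sigma(\hbt)\le\E\,\Phi(C_\sigma\bR)+\tau/\kappa$. Finally $\E\bY=\bD$, so $\Phi(\bD(\hbt))\le f_\sigma(\hbt)$ by Jensen's inequality. For the last claim, note that $C_{\sqrt2}=12$. \qed

\subsection{Proof of Theorem \ref{thm:avg}}
Let $V(s,\bze)\coloneqq\E\,\Phi(\bD(\bze+\sqrt s\,\bg))$. This function is smooth for $s>0$ and solves the heat equation $\partial_sV=\frac12\Delta V$. Therefore $W(t,\bt)\coloneqq V(1-t^2,t\bt)$ is smooth on $(-1,1)\times\R^p$, and $W(0,\bt)=\E\,\Phi(\bD(\bg))$. The integrand in \eqref{eq:avg} is $(W(t,\bt)-W(0,\bt))/t$. It extends smoothly to $t=0$, so $F_\rho$ is smooth.

The chain rule gives
\[
\partial_tW=\langle\bt,\nabla V\rangle-t\Delta V,\qquad\nabla_{\bt}W=t\nabla V,\qquad\Delta_{\bt}W=t^2\Delta V.
\]
Hence $K_{W(t,\cdot)}=-t\,\partial_tW$. Differentiating under the integral sign,
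\[
K_{F_\rho}(\bt)=-\int_0^\rho\partial_tW(t,\bt)\,dt=\E\,\Phi(\bD(\bg))-W(\rho,\bt).
\]
By Assumption \ref{as:lin}, $\E\,\bD(\rho\bt+\sqrt{1-\rho^2}\,\bg)=\rho^2\bD(\bt)$. So $W(\rho,\bt)\ge\Phi(\rho^2\bD(\bt))$ by Jensen's inequality, and Lemma \ref{lem:low} completes the proof. \qed

\subsection{Analysis for Unstructured Embeddings}
We use the Gaussian Poincar\'e inequality: an $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$.

\subsubsection{Proof of Corollary \ref{cor:gordon}}
Let $Z\coloneqq\sup_{\bx\in T}\big||\bG\bx|-1\big|$. The matrix deviation inequality \cite[Theorem 1.1]{LMPV} gives $\E Z\le Cw(T)/\sqrt k$. The variable $Z$ is a $k^{-1/2}$-Lipschitz function of $\bg$, so $\E Z^2\le(\E Z)^2+1/k$. Also $w(T)\ge\sqrt{2/\pi}$. Since $\cE(T)\le2\,\E Z+\E Z^2$, the claim follows from Theorem \ref{thm:main}. \qed

\subsubsection{Proof of Theorem \ref{thm:sharp}}
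The set $T$ consists of two small spheres around one unit vector. A good embedding sends both close to one point of the unit sphere. We show that an embedding which inflates them so that they surround the origin is trapped.

For $\bU\in\R^{k\times k}$ and $\bz\in\R^k$, define
\[
r(\bU,\bz)\coloneqq\min_{|\by|=1}\big(|\bU^\top\by|+\langle\bz,\by\rangle\big),\qquad\Lambda(\bU,\bz)\coloneqq\max_{|\bu|=1}|\bU\bu+\bz|.
\]
The function $r$ is continuous, and it is $1$-Lipschitz in $\bz$. It is the signed distance from the origin to an ellipsoid, as the proof of the next lemma in Appendix \ref{app:geom} shows.

\begin{lemma}\label{lem:geom}
Some unit vector $\bu$ satisfies $|\bU\bu+\bz|=|r(\bU,\bz)|$. Moreover,
\[
\Lambda(\bU,\bz)\ge r(\bU,\bz)+2|\bz|,\qquad\Lambda(\bU,\bz)\ge\|\bU\|\ge r(\bU,\bz)+|\bz|.
\]
\end{lemma}

\paragraph{The set and a limiting problem.}
Put $a\coloneqq1+\sigma^2$, and choose $\beta\in(0,1)$ with $1-\beta^2=(1-\sigma)^2/2$. Let $\mathcal U\coloneqq\{\bu\in\R^k:|\bu|\in\{\beta,1\}\}$. For $\omega>0$, set
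\[
T_\omega\coloneqq\Big\{\frac{(\omega\bu,1)}{\sqrt{1+\omega^2|\bu|^2}}:\bu\in\mathcal U\Big\}.
\]
Use the linear coordinates $\bA=[\omega^{-1}\bU,\bv]$. Write $\bG=[\bG_0,\bga]$ and $\bz\coloneqq\bv+\sigma\bga$, where $\bga\sim N(\bm0,\bI_k/k)$. The matrix $\bA+\sigma\bG$ sends $(\omega\bu,1)$ to $\bU\bu+\bz+\sigma\omega\bG_0\bu$.

Let $\omega\to0$ with $k$ fixed. By dominated convergence, the objective $f_\sigma$ and the distortion of $\bA$ converge, uniformly on compact sets of pairs $(\bU,\bv)$, to
\[
\bar f(\bU,\bv)\coloneqq\E\max_{\bu\in\mathcal U}\big||\bU\bu+\bz|^2-a\big|,\qquad
\bar\delta(\bU,\bv)\coloneqq\max_{\bu\in\mathcal U}\big||\bU\bu+\bv|^2-1\big|,
\]
respectively. Likewise $\cE(T_\omega)\to\E\big||\bga|^2-1\big|\le\sqrt{2/k}$.

\paragraph{A barrier.}
Consider the compact set
\[
\mathcal N\coloneqq\Big\{(\bU,\bv):\ \E\,r(\bU,\bz)\ge0,\quad|\bv|^2\le\frac{1-\sigma^2}{2},\quad\|\bU\|\le2\Big\}.
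\]
The Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
\operatorname{Var}r(\bU,\bz)\le\frac{\sigma^2}{k},\qquad(\E|\bz|)^2\ge|\bv|^2+\sigma^2-\frac{\sigma^2}{k}.
\end{equation}
By Lemma \ref{lem:geom} and the definition of $\Lambda$, we have $\bar f\ge a-\E r^2$ and $\bar f\ge(\E\Lambda)^2-a$. At a boundary point of $\mathcal N$, one of the three defining inequalities is an equality.
\begin{itemize}
\item If $\E r=0$, then $\bar f\ge a-\operatorname{Var}r\ge a-1/k$.
\item If $|\bv|^2=(1-\sigma^2)/2$, then $|\bv|^2+\sigma^2=a/2$. Since $\E\Lambda\ge\E r+2\E|\bz|\ge2\E|\bz|$, \eqref{eq:poinc} gives $\bar f\ge4(a/2-1/k)-a=a-4/k$.
\item If $\|\bU\|=2$, then $\Lambda\ge2$, and so $\bar f\ge4-a\ge a$.
\end{itemize}
Thus $\bar f\ge a-4/k$ on the boundary.

The pair $(\bI,\bm0)$ is interior to $\mathcal N$, since there $\E r=1-\sigma\E|\bga|\ge1-\sigma>0$. Expanding $|\bu+\sigma\bga|^2$ gives
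\[
\bar f(\bI,\bm0)\le(1-\beta^2)+2\sigma\E|\bga|+\sigma^2\E\big||\bga|^2-1\big|\le a-\frac{(1-\sigma)^2}{2}+\sqrt{\frac2k}.
\]
The lower bound on $k$ implies $\sqrt{2/k}+4/k\le0.28(1-\sigma)^2$. Hence $\bar f(\bI,\bm0)<a-4/k$. By uniform convergence, for all small $\omega$ the minimum of $f_\sigma$ over $\mathcal N$ is attained at an interior point. That point is a local minimum of $f_\sigma$.

\paragraph{Every point of $\mathcal N$ is a bad embedding.}
On $\mathcal N$, Lemma \ref{lem:geom} gives $\|\bU\|\ge\E|\bz|$, so $\|\bU\|^2\ge\sigma^2/2$ by \eqref{eq:poinc}. Take a unit vector $\bu$ with $|\bU\bu|=\|\bU\|$. Averaging over $\pm\bu$, and then over $\pm\beta\bu$, shows that both $\|\bU\|^2+|\bv|^2$ and $\beta^2\|\bU\|^2+|\bv|^2$ lie within $\bar\delta$ of $1$. Therefore
\[
\bar\delta\ge\frac{1-\beta^2}{2}\|\bU\|^2\ge\frac{\sigma^2(1-\sigma)^2}{8}.
\]
The theorem follows with $T=T_\omega$ for sufficiently small $\omega$. \qed

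\subsection{Analysis for Circulant Embeddings}
We prove Corollary \ref{cor:circ}. Let $X\coloneqq\|\bD(\bg)\|_T$, the restricted isometry constant of $\bA(\bg)$. Krahmer, Mendelson and Rauhut \cite[Theorem 4.1]{KMR} proved that, for $\delta,\eta\in(0,1)$, one has $\mathbb P(X>\delta)\le\eta$ whenever
\[
k\ge C\delta^{-2}s\max\{\log^2s\,\log^2d,\ \log(1/\eta)\}.
\]
The variable $X$ is a seminorm of a Gaussian polynomial of degree two, so $\E X^2\le C(\E X)^2$ \cite[Section 3.2]{LT}. By the Paley--Zygmund inequality, $\mathbb P(X\ge\E X/2)\ge c_0$ for an absolute constant $c_0>0$.

Take $\eta=c_0/2$ and $\delta=\varepsilon/24$, which is allowed if $C_2$ is large enough. The two probability bounds force $\E X/2\le\delta$. Hence $12\,\cE(T)\le\varepsilon$, and Theorem \ref{thm:main} applies. \qed

\subsection{Analysis for Finite Sets}
We prove Theorem \ref{thm:finite}. Let $e_{\bx}\coloneqq\bt^\top\bQ_{\bx}\bt-1$, and let $\delta\coloneqq\max_{\bx\in T}|e_{\bx}|$ be the distortion. Let $\pi$ be the probability measure on pairs $(\bx,\iota)\in T\times\{\pm1\}$ with weights proportional to $\exp(\lambda\iota e_{\bx})$. Assumption \ref{as:lin} gives $\operatorname{tr}\bQ_{\bx}=1$. Differentiating $h$,
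\[
\langle\bt,\nabla h\rangle=2\,\E_\pi[\iota(1+e_{\bx})],\qquad
\Delta h=2\,\E_\pi[\iota]+4\lambda\Big(\E_\pi|\bQ_{\bx}\bt|^2-\big|\E_\pi[\iota\bQ_{\bx}\bt]\big|^2\Big).
\]
We have $|\bQ_{\bx}\bt|^2\le\|\bQ_{\bx}\|(1+e_{\bx})\le(1+\delta)/k_*$. Also $\E_\pi[\iota e_{\bx}]=h-\operatorname{Ent}(\pi)/\lambda$, where the Shannon entropy $\operatorname{Ent}(\pi)$ is at most $\log(2m)$. Since $h\ge\delta$, this gives $\E_\pi[\iota e_{\bx}]\ge\delta-\alpha$. Using $2\lambda/k_*=\alpha$, we conclude that
\[
\tfrac12K_h(\bt)\le-(\delta-\alpha)+\alpha(1+\delta)=2\alpha-(1-\alpha)\delta.
\]
Lemma \ref{lem:low} now gives the claim. \qed

\section{Discussion}\label{sec:disc}
A fixed level of Gaussian noise makes the distortion landscape benign in a strong sense. For every set and every isotropic linear family, all local minima are within a constant factor of the random embedding. This holds for every $\sigma>1$ and fails for every $\sigma<1$. We have not settled the case $\sigma=1$ itself.

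The results have two limitations. First, the benchmark is the random embedding, not the best embedding of the given set. In particular, our bounds do not capture the gain that data-dependent maps achieve when $\varepsilon$ is close to $n^{-1/2}$ \cite{Jain}. Second, a local method must be able to evaluate the loss. This is easy for explicit lists of vectors or subspaces, but it is NP-hard in general for the set of all sparse vectors \cite{TP}. Corollary \ref{cor:circ} thus describes a landscape and does not give an efficient construction.

It would be interesting to know whether a single noise level also suffices for multilinear families, such as Kronecker products or compositions of sketches. The symmetry argument behind \eqref{eq:sym} relies on the Gram matrix being quadratic in the parameter.

\appendix
\section{Proofs of the Technical Lemmas}
\subsection{Proof of Lemma \ref{lem:formula}}\label{app:formula}
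Let $\phi(\bze)\coloneqq\Phi(\bA(\bze)^\top\bA(\bze)-(1+\sigma^2)\bI)$, so that $f_\sigma(\bt)=\E\,\phi(\bt+\sigma\bg)$. The function $\phi$ is locally Lipschitz, with Lipschitz constants of polynomial growth. By Rademacher's theorem it is differentiable at $\bze=\bt+\sigma\bg$ almost surely.

At such a point, \eqref{eq:subgrad} gives, for all $\bxi\in\R^p$ and $t\in\R$,
\[
\phi(\bze+t\bxi)\ge\phi(\bze)+t\big\langle\bS,\bA(\bze)^\top\bA(\bxi)+\bA(\bxi)^\top\bA(\bze)\big\rangle+t^2\big\langle\bS,\bA(\bxi)^\top\bA(\bxi)\big\rangle.
\]
Letting $t\to0$ from both sides shows that $\langle\nabla\phi(\bze),\bxi\rangle$ equals the coefficient of $t$. This does not require $\Phi$ to be differentiable at $\bY$. The choices $\bxi=\bg$ and $\bxi=\bt$ give
\[
\langle\nabla\phi(\bze),\bg\rangle=\big\langle\bS,\bB+2\sigma(\bR+\bI)\big\rangle,\qquad
\langle\nabla\phi(\bze),\bt\rangle=\big\langle\bS,2(\bD+\bI)+\sigma\bB\big\rangle.
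\]
Now $\nabla f_\sigma(\bt)=\E\,\nabla\phi(\bt+\sigma\bg)$. Writing this as a convolution and differentiating the Gaussian density yields $\Delta f_\sigma(\bt)=\sigma^{-1}\E\langle\nabla\phi(\bt+\sigma\bg),\bg\rangle$. Hence
\[
K_{f_\sigma}(\bt)=\E\big\langle\bS,\ \sigma^{-1}\bB+2(\bR+\bI)-2(\bD+\bI)-\sigma\bB\big\rangle,
\]
which is the stated formula. \qed

\subsection{Proof of Lemma \ref{lem:geom}}\label{app:geom}
The convex set $\mathcal K\coloneqq\{\bU\bu+\bz:|\bu|\le1\}$ has support function $H(\by)=|\bU^\top\by|+\langle\bz,\by\rangle$. The numbers $r$ and $\Lambda$ are the minimum and maximum of $H$ on the unit sphere.

If $\bm0\in\mathcal K$, then $r$ is the radius of the largest ball about the origin contained in $\mathcal K$. If $\bm0\notin\mathcal K$, then $-r$ is the distance from the origin to $\mathcal K$, by separation. In both cases some boundary point of $\mathcal K$ has norm $|r|$.

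Every boundary point has the form $\bU\bu+\bz$ with $|\bu|=1$. This is clear if $\bU$ is invertible. If $\bU$ is singular, it holds for every point of $\mathcal K$, because we may add a kernel vector to $\bu$. This proves the first claim.

Choose a unit vector $\by$ with $\langle\bz,\by\rangle=|\bz|$. Then
\[
\Lambda-r\ge H(\by)-H(-\by)=2|\bz|,\qquad r\le H(-\by)\le\|\bU\|-|\bz|.
\]
Finally, $\max_\pm|\pm\bU\bu+\bz|\ge|\bU\bu|$ for every $\bu$, so $\Lambda\ge\|\bU\|$. \qed

\end{document}
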